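\documentclass[reqno,11pt]{amsart}
\usepackage[top=3.5cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}

\title[A short proof of global existence]{Supercritical degenerate
parabolic-parabolic Keller-Segel system -- a short proof of the Sobolev
criterion for global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang, Li and Chen on global weak solutions
of the degenerate parabolic-parabolic Keller-Segel system with
$\frac{2n}{n+2}<m<2-\frac2n$, below the threshold determined by the best Sobolev
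constant. The energy dissipation controls $c_t$ in $L^2$, and with this a single
estimate at the exponent $p=m-1+\frac{2m}{n}$ gives all the compactness that is needed.
The existence proof uses no heat kernel estimate and no bootstrap, and it does not
require $\nabla c_0\in L^\infty$. For bounded data we also obtain the uniform in time
$L^\infty$ bound without iteration.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and $\frac{2n}{n+2}<m<2-\frac2n$. We consider the Cauchy problem
\begin{align}
&\rho_t=\Delta\rho^m-\dv(\rho\nabla c), && x\in\R^n,\ t>0,\label{eq1}\\
&c_t=\Delta c-c+\rho, && x\in\R^n,\ t>0,\label{eq2}\\
&\rho(x,0)=\rho_0(x),\quad c(x,0)=c_0(x), && x\in\R^n,\label{eq3}
\end{align}
for a cell density $\rho\ge0$ and a chemical concentration $c$. Formally, the mass
$M_0=\int\rho_0\,dx>0$ is conserved, and the free energy
\[
\F(\rho,c)=\int_{\R^n}\Big(\frac{\rho^m}{m-1}-\rho c+\frac12|\nabla c|^2+\frac12c^2\Big)dx
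\]
satisfies
\begin{equation}\label{formal}
\frac{d}{dt}\F(\rho,c)+\int_{\R^n}\Big(\rho\Big|\nabla\Big(\frac{m}{m-1}\rho^{m-1}-c\Big)\Big|^2+c_t^2\Big)dx=0.
\end{equation}

Two exponents govern this problem, $m^*=2-\frac2n$ and $m_c=\frac{2n}{n+2}$. For
$m>m^*$ there are global solutions for data of any size \cite{SK,IY}. In the
parabolic-elliptic model, thresholds between global existence and blow-up were found
in \cite{BCL} for $m=m^*$, in \cite{CLW} for $m=m_c$, and in \cite{CW,KNO} for
$m_c<m<m^*$. For the parabolic-parabolic model, Blanchet and Lauren\c{c}ot \cite{BL}
treated $m=m^*$ by a minimizing movement scheme. Wang, Li and Chen \cite{WLC} then
showed that the criterion of \cite{CW} gives global existence for $m_c<m<m^*$, and it
is their theorem that we reprove. This range of exponents is also the subject of the
later papers \cite{Mi,LW}. We have not had access to those two papers, and nothing
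below relies on them.

The criterion involves the best constant $S_n$ in the Sobolev inequality
\cite[Theorem 8.3]{LL},
\begin{equation}\label{Sob}
S_n\|w\|_{2^*}^2\le\|\nabla w\|_2^2,\qquad w\in H^1(\R^n),\quad 2^*=\frac{2n}{n-2},
\end{equation}
where $\|\cdot\|_a$ is the $L^a$ norm in space. As in \cite{CW,WLC}, put
\[
f(y)=\frac{1}{m-1}M_0^{\frac{2n-m(n+2)}{n-2}}\,y-\frac1{2S_n}\,y^{\frac{n-2}{n(m-1)}},\qquad y\ge0.
\]
The maximum point and the maximum value of $f$ are
\begin{align}
s^*&=\Big(\frac{2nS_n}{n-2}M_0^{\frac{2n-m(n+2)}{n-2}}\Big)^{\frac{n(m-1)}{2n-2-mn}},\nonumber\\
\F^*=f(s^*)&=\frac{2n-2-mn}{(m-1)(n-2)}\,M_0^{\frac{2n-mn-2m}{2n-2-mn}}
\Big(\frac{2nS_n}{n-2}\Big)^{\frac{n(m-1)}{2n-2-mn}}.\label{Fstar}
\end{align}
By a global weak solution we mean a pair $\rho\ge0$, $c$ such that
$\rho,c,\nabla c\in L^2_{\rm loc}(\R^n\times[0,\infty))$ and, for all
$\varphi\in C_c^\infty(\R^n\times[0,\infty))$,
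\begin{equation}\label{weak}
\begin{split}
\int_0^\infty\!\!\int\big(\rho\varphi_t+\rho^m\Delta\varphi+\rho\nabla c\cdot\nabla\varphi\big)\,dx\,dt
+\int\rho_0\,\varphi(\cdot,0)\,dx&=0,\\
\int_0^\infty\!\!\int\big(c\,(\varphi_t+\Delta\varphi-\varphi)+\rho\varphi\big)\,dx\,dt
+\int c_0\,\varphi(\cdot,0)\,dx&=0.
\end{split}
\end{equation}

The main result is the following.

\begin{thm}\label{main}
Let $\rho_0\in L^1_+(\R^n)\cap L^m(\R^n)$ and $c_0\in H^1(\R^n)$ satisfy
\begin{equation}\label{crit}
\F(\rho_0,c_0)<\F^*,\qquad \|\rho_0\|_{m_c}<(s^*)^{\frac{n-2}{2n(m-1)}}.
\end{equation}
Then \eqref{eq1}--\eqref{eq3} has a global weak solution of constant mass $M_0$ such
that, for every $T>0$,
\begin{align}
&\rho\in L^\infty(0,\infty;L^1_+(\R^n)\cap L^m(\R^n)),&& c\in L^\infty(0,\infty;H^1(\R^n)),\label{reg1}\\
&\nabla\rho\in L^2(0,T;L^r(\R^n)),&& \rho_t\in L^2(0,\infty;W^{-1,s}(\R^n)).\label{reg2}
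\end{align}
Here $r=\frac{2mn}{4n-mn-2m}$ and $s=\frac{2m}{m+1}$ both lie in $(1,2)$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{WLC}. There, $c_0\in H^1$ is implicit in the
finiteness of the initial energy, $\nabla c_0\in L^\infty$ is assumed in addition, and
the bound on $\rho_t$ is stated locally in space (recall that
$W^{-1,s}=(W^{1,s'})'$). In the arXiv version the numerator $2n-mn-2m$ in
\eqref{Fstar} is misprinted as $2n-mn-2n$; the proof given there works with $f(s^*)$.
\end{rem}

The second result of \cite{WLC} is a uniform bound for bounded data. We prove it in
the setting used in \cite[Section 3]{WLC}, that is, under \eqref{crit} and for the
solution constructed by regularization.

\begin{thm}\label{bounded}
Suppose, in addition to the assumptions of Theorem \ref{main}, that $\rho_0$ and
$\nabla c_0$ belong to $L^\infty(\R^n)$. Then the solution can be constructed so that
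\[
\|\rho\|_{L^\infty(\R^n\times(0,\infty))}\le C\big(n,m,M_0,\|\rho_0\|_\infty,\|\nabla c_0\|_\infty\big).
\]
\end{thm}

We now describe the idea. The first step is the one in \cite{CW,WLC}: by
\eqref{crit} the solution stays in a potential well, so that $\|\rho\|_m$ is bounded.
The main work in \cite{WLC} comes afterwards. There $\|\nabla c\|_\infty$ is estimated
through the heat semigroup, and a chain of interpolations closes an $L^p$ estimate for
large $p$. That estimate involves $\|\rho_0\|_p$, which the hypothesis
$\rho_0\in L^1\cap L^m$ does not control.

We replace this step by using the last term of \eqref{formal}. Since $c_t$ is square
integrable in space and time, \eqref{eq2} can be read as an elliptic equation, and
$\|\Delta c\|_2\le\|\rho\|_2+\|c_t\|_2$. Testing \eqref{eq1} with $\rho^{p-1}$ then
produces at most
\[
\|\rho^p\|_2\,\big(\|\rho\|_2+\|c_t\|_2\big).
\]
For $p=m-1+\frac{2m}n$, the diffusion and the $L^m$ bound control exactly
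$\|\rho^p\|_2^2$. The condition $m>m_c$ says that $p>1$, so $\|\rho\|_2$ is of lower
order. Moreover $p<m$, so no further assumption on $\rho_0$ is needed.

The use of $c_t\in L^2$ to gain regularity is classical for $n=2$, $m=1$; see Nagai,
Senba and Yoshida \cite{NSY}, and also \cite{CC}. The closest precedent for our
estimate is \cite{BL}, where for $m=m^*$ the Boltzmann entropy is used within the
minimizing scheme to obtain $\rho^{m/2}\in L^2_tH^1_x$ and $c\in L^2_tH^2_x$. Taking
$p>1$ instead removes the need for a moment assumption. We regularize on large tori,
where the density is strictly positive and every integration by parts is justified.

Section 2 contains the proof of Theorem \ref{main}. Apart from textbook tools, it uses
only \eqref{Sob}, the solvability of a scalar uniformly parabolic equation, and the
Aubin-Lions lemma. Section 3, which is not needed for existence, contains the proof of
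Theorem \ref{bounded}.

\section{Periodic regularized problem and global existence}

Let $J_k$ be a smooth, even, non-negative mollifier of radius $1/k$. Let
$\zeta\in C_c^\infty(\R^n)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ near the origin.
For any sequence $R_k\to\infty$, the functions
\[
\rho_{0,k}=(1-\tfrac1k)\,\zeta(\cdot/R_k)\,(J_k*\rho_0),\qquad
c_{0,k}=\zeta(\cdot/R_k)\,(J_k*c_0)
\]
converge to $\rho_0$ in $L^1\cap L^m$ and to $c_0$ in $H^1$, respectively. Choose
$L_k\ge k$ so that $Q_k=(-L_k,L_k)^n$ contains the unit neighbourhoods of their
supports, and let $\T_k=\R^n/(2L_k\mathbb Z)^n$. Define $\delta_k>0$ by
$\delta_k|Q_k|=M_0-\int\rho_{0,k}\,dx$. Then $\delta_k\mathbf 1_{Q_k}\to0$ in
$L^1\cap L^\infty$. The regularized problem on $\T_k\times[0,k]$ is
\begin{align}
&\rho_t=\dv j,\qquad j=\nabla\rho^m-\rho\nabla v,\qquad v=J_k*c,\label{r1}\\
&c_t=\Delta c-c+J_k*\rho,\label{r2}\\
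&\rho(\cdot,0)=\rho_{0,k}+\delta_k,\qquad c(\cdot,0)=c_{0,k}.\label{r3}
\end{align}
Convolution with $J_k$ is self-adjoint on $L^2(\T_k)$ and does not increase any
$L^a(\T_k)$ norm. Until we pass to the limit, $k$ is large and is omitted from the
unknowns, and norms and space integrals are taken over $\T_k$. In this section $C$
depends only on $n$, $m$ and $M_0$.

We use the following classical result, which is \cite[Chapter V, Theorem 8.1]{LSU} for
periodic data. Let $a\in C^\infty(\R)$ be positive with $a'$ compactly supported, let
$u_0\in C^\infty(\T_k)$, and let $b$ and $\dv b$ be Lipschitz on $\T_k\times[0,k]$.
Then
\begin{equation}\label{scalar}
u_t=\dv\big(a(u)\nabla u-ub\big),\qquad u(\cdot,0)=u_0,
\end{equation}
has a unique solution in the parabolic H\"older space $C^{2+\alpha,1+\alpha/2}$, with
$\alpha=\frac12$. Its norm is bounded in terms of $a$, $u_0$, $\T_k$, $k$ and the
$W^{1,\infty}$ norms of $b$ and $\dv b$.

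\begin{lem}\label{exist}
Problem \eqref{r1}--\eqref{r3} has a solution with $0<\rho\in C^{2,1}(\T_k\times[0,k])$,
$c\in C^1([0,k];C^\infty(\T_k))$ and $\int\rho\,dx=M_0$.
\end{lem}

\begin{proof}
Let $X$ be the closed ball of radius $M_0$ in $C([0,k];L^1(\T_k))$. Given $g\in X$,
solve the linear equation \eqref{r2} with source $J_k*g$ and initial value $c_{0,k}$,
and put $v=J_k*c$. All space derivatives of $c$ and $c_t$ are continuous and bounded
independently of $g$. In particular $|\Delta v|\le\Lambda$ with $\Lambda$ independent
of $g$. Put $u_0=\rho_{0,k}+\delta_k$, and fix $a$ as above with $a(z)=mz^{m-1}$ on
\[
I=\big[e^{-\Lambda k}\min u_0,\ e^{\Lambda k}\max u_0\big]\subset(0,\infty).
\]
Let $\rho$ solve \eqref{scalar} with $b=\nabla v$. Comparison with
$e^{-\Lambda t}\min u_0$ and $e^{\Lambda t}\max u_0$ shows that $\rho$ takes values in
$I$. Hence $\rho$ is positive, solves \eqref{r1} and has mass $M_0$.

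Thus $g\mapsto\rho$ maps $X$ into itself. Its range is bounded in
$C^{2+\alpha,1+\alpha/2}$, hence relatively compact in $C^{2,1}$ and in $X$. It is
continuous: if $g_i\to g$, then $v_i\to v$ uniformly with all space derivatives, and by
uniqueness in \eqref{scalar} the only $C^{2,1}$ limit point of $\rho_i$ is $\rho$.
Schauder's theorem gives a fixed point.
\end{proof}

\subsection{Free energy of the regularized problem and the initial criterion}

The constant $S_n$ remains valid on a large torus, thanks to the term $c^2$ in the
energy. The proof is an averaged form of the usual localization argument (compare
\cite{Au}).

\begin{lem}\label{torus}
If $k$ is large, depending only on $n$, then every $w\in H^1(\T_k)$ satisfies
\[
S_n\|w\|_{2^*}^2\le\|w\|_{H^1}^2:=\|\nabla w\|_2^2+\|w\|_2^2.
\]
\end{lem}

\begin{proof}
By dilation there is $\chi\in C_c^\infty(\R^n)$ with $\int\chi^2=1$ and
$\int|\nabla\chi|^2\le1$. For large $k$ it is supported in $Q_k$, and we regard it as a
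function on $\T_k$. The function $w_y(x)=\chi(x-y)w(x)$ is compactly supported in a
translate of $Q_k$, so \eqref{Sob} applies to it. Since $w^2=\int w_y^2\,dy$,
Minkowski's inequality in $L^{n/(n-2)}$ gives
\[
S_n\|w\|_{2^*}^2\le S_n\int\|w_y\|_{2^*}^2\,dy\le\int\|\nabla w_y\|_2^2\,dy
=\|\nabla w\|_2^2+\|\nabla\chi\|_2^2\|w\|_2^2.
\]
The cross term vanishes because $\int\chi\nabla\chi=0$.
\end{proof}

\begin{lem}\label{energy}
For large $k$,
\begin{equation}\label{E}
\sup_{0\le t\le k}\big(\|\rho\|_m+\|c\|_{H^1}\big)
+\int_0^k\!\!\int\Big(\frac{|j|^2}{\rho}+c_t^2\Big)dx\,dt\le C.
\end{equation}
\end{lem}

\begin{proof}
Let $\F_k(t)=\int\big(\frac{\rho^m}{m-1}-\rho v\big)dx+\frac12\|c\|_{H^1}^2$. The
convergence of the data gives $\F_k(0)\to\F(\rho_0,c_0)$. Multiply \eqref{r1} by
$\frac m{m-1}\rho^{m-1}-v$, whose gradient is $j/\rho$, and multiply \eqref{r2} by
$c_t$. For large $k$ this gives
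\begin{equation}\label{diss}
\F_k(t)+\int_0^t\!\!\int\Big(\frac{|j|^2}{\rho}+c_t^2\Big)dx\,d\tau=\F_k(0)<\F^*.
\end{equation}
By H\"older's inequality and Lemma \ref{torus},
$\int\rho v\,dx\le S_n^{-1/2}\|\rho\|_{m_c}\|c\|_{H^1}$. Therefore
\begin{equation}\label{lower}
\F_k(t)\ge\frac{\|\rho\|_m^m}{m-1}-\frac{\|\rho\|_{m_c}^2}{2S_n}
+\frac12\Big(\|c\|_{H^1}-S_n^{-1/2}\|\rho\|_{m_c}\Big)^2.
\end{equation}
Put $y(t)=\|\rho(t)\|_{m_c}^{\frac{2n(m-1)}{n-2}}$. Interpolation of $L^{m_c}$ between
$L^1$ and $L^m$ gives $\|\rho\|_m^m\ge M_0^{\frac{2n-m(n+2)}{n-2}}y$. Hence
$f(y(t))\le\F_k(t)<f(s^*)$, and $y$ never takes the value $s^*$. Since $y$ is
continuous and $y(0)<s^*$ for large $k$ by \eqref{crit}, we have $y<s^*$ on $[0,k]$.
So $\|\rho\|_{m_c}\le C$, and \eqref{E} follows from \eqref{diss} and \eqref{lower}.
\end{proof}

\subsection{The uniform estimate}

Set
\[
p=m-1+\frac{2m}n,\qquad \kappa=\frac{m+p-1}2=m-1+\frac mn.
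\]
The condition $m>m_c$ means that $p>1$. The condition $m<2-\frac2n$ implies
$m<\frac n2$ and $m<\frac{2n}{n+1}$, that is, $p<m$ and $\kappa<1$. Thus
\begin{equation}\label{exps}
1<p<m,\qquad \tfrac12<\kappa<1,\qquad 2p=2\kappa+\tfrac{2m}n.
\end{equation}

\begin{lem}\label{key}
For $0<T\le k$,
\begin{equation}\label{K}
\int_0^T\big(\|\nabla\rho^\kappa\|_2^2+\|\rho\|_{2p}^{2p}\big)\,dt\le C(1+T).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{exps}, H\"older's inequality, \eqref{E} and Lemma \ref{torus},
\[
\|\rho^p\|_2^2\le\|\rho\|_m^{2m/n}\|\rho^\kappa\|_{2^*}^2
\le C\Big(\|\nabla\rho^\kappa\|_2^2+\int\rho^{2\kappa}dx\Big).
\]
Since $1<2\kappa<2<2p$, for every $\delta>0$ we have
$z^{2\kappa}+z^2\le\delta^2z^{2p}+C_\delta z$ for $z\ge0$. As the mass is $M_0$, it
follows that
\begin{equation}\label{GN}
\|\rho^p\|_2^2\le C\big(1+\|\nabla\rho^\kappa\|_2^2\big),\qquad
\|\rho\|_2\le\delta\|\rho^p\|_2+C_\delta.
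\end{equation}
Next, \eqref{r2} and $\|c-\Delta c\|_2^2=\|c\|_2^2+2\|\nabla c\|_2^2+\|\Delta c\|_2^2$
give
\[
\|\Delta v\|_2\le\|\Delta c\|_2\le\|c-\Delta c\|_2\le\|\rho\|_2+\|c_t\|_2.
\]
Multiplying \eqref{r1} by $\frac p{p-1}\rho^{p-1}$, we obtain
\begin{align*}
\frac1{p-1}\frac d{dt}\int\rho^p\,dx+\frac{mp}{\kappa^2}\|\nabla\rho^\kappa\|_2^2
=-\int\rho^p\Delta v\,dx
&\le\|\rho^p\|_2\big(\|\rho\|_2+\|c_t\|_2\big)\\
&\le2\delta\|\rho^p\|_2^2+C_\delta\big(1+\|c_t\|_2^2\big).
\end{align*}
For small $\delta$, the first inequality in \eqref{GN} lets us absorb
$2\delta\|\rho^p\|_2^2$ into half of the gradient term. Now integrate in time. By
\eqref{E} we have $\int_0^T\|c_t\|_2^2\,dt\le C$, and
$\int\rho(x,0)^p\,dx\le M_0+\|\rho(\cdot,0)\|_m^m\le C$ because $1<p<m$. This bounds
the first term in \eqref{K}, and \eqref{GN} then bounds the second.
\end{proof}

\subsection{Estimates for the space and time derivatives}

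The exponents in Theorem \ref{main} satisfy
$\frac1r=\frac12+\frac{1-\kappa}m$ and $\frac1s=\frac12+\frac1{2m}$, so
$1<r,s<2$ by \eqref{exps}. Since
$\nabla\rho=\kappa^{-1}\rho^{1-\kappa}\nabla\rho^\kappa$, H\"older's inequality gives
\[
\|\nabla\rho\|_r\le\kappa^{-1}\|\rho\|_m^{1-\kappa}\|\nabla\rho^\kappa\|_2,\qquad
\|j\|_s\le\|\rho\|_m^{1/2}\|\rho^{-1/2}j\|_2.
\]
Hence, by \eqref{E} and \eqref{K},
\begin{equation}\label{D}
\int_0^T\|\nabla\rho\|_r^2\,dt\le C(1+T),\qquad \int_0^k\|j\|_s^2\,dt\le C.
\end{equation}
The second bound controls $\rho_t=\dv j$.

\subsection{Passage to the limit and proof of Theorem \ref{main}}

We use the Aubin-Lions lemma in the form of \cite[Corollary 4]{Si}. Let
$X\subset Y\subset Z$ be Banach spaces, the first embedding being compact. Then a
sequence that is bounded in $L^2(0,T;X)$, with time derivatives bounded in
$L^1(0,T;Z)$, is relatively compact in $L^2(0,T;Y)$.

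\begin{proof}[Proof of Theorem \ref{main}]
Restore the index $k$ and regard the solutions as functions on $Q_k\times(0,k)$. Fix a
ball $B$ and $T>0$. By \eqref{K} and \eqref{D}, for large $k$ the sequence $\rho_k$ is
bounded in $L^2(0,T;W^{1,r}(B))$ and $\partial_t\rho_k$ is bounded in
$L^2(0,T;H^{-n}(B))$. So $\rho_k$ is relatively compact in $L^2(0,T;L^1(B))$. It is
also bounded in $L^{2p}(B\times(0,T))$ with $2p>2$, and hence relatively compact in
$L^2(B\times(0,T))$. By \eqref{E}, \eqref{D} and a diagonal argument, a subsequence
satisfies, for all $B$ and $T$,
\begin{align*}
&\rho_k\to\rho&&\text{strongly in }L^2(B\times(0,T)),\\
&c_k\rightharpoonup c&&\text{weakly in }L^2(0,T;H^1(B)),\\
&j_k\rightharpoonup j&&\text{weakly in }L^2(0,T;L^s(B)).
\end{align*}
Moving $J_k$ onto the test function shows that $\nabla v_k\rightharpoonup\nabla c$ and
$J_k*\rho_k\rightharpoonup\rho$ weakly in $L^2(B\times(0,T))$. Therefore
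$\rho_k\nabla v_k\rightharpoonup\rho\nabla c$ weakly in $L^1(B\times(0,T))$. Also
$\rho_k^m\to\rho^m$ in $L^1(B\times(0,T))$, because $m<2$. Testing
\eqref{r1}--\eqref{r3} with $\varphi\in C_c^\infty(\R^n\times[0,\infty))$ and letting
$k\to\infty$, we obtain \eqref{weak}, as well as $\rho_t=\dv j$.

By lower semicontinuity, the mass bound and the bounds on $\rho_k$, $c_k$,
$\nabla\rho_k$ and $j_k$ in \eqref{E}, \eqref{K} and \eqref{D} hold for the limit on
every ball. The constants do not depend on the ball, so these bounds hold on $\R^n$.
This proves \eqref{reg1} and \eqref{reg2}. Finally $\rho\in L^2(\R^n\times(0,T))$ by
interpolation between $L^1$ and $L^{2p}$, so $\rho^m$ and $\rho\nabla c$ are integrable
on $\R^n\times(0,T)$. Taking $\varphi=\theta(t)\zeta(x/R)$ in \eqref{weak} and letting
$R\to\infty$ gives $\int\rho(x,t)\,dx=M_0$ for almost every $t$.
\end{proof}

\section{The $L^\infty$ bound, uniformly in time}

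We use the truncation method of De Giorgi and Stampacchia \cite{St}. Each truncation is
examined at the time when it is largest, which makes the estimate elliptic. The
resulting inequality between level sets is then solved by taking an infimum. In this
section $C$ may also depend on $\|\nabla c_0\|_\infty$, but not on $k$.

\begin{proof}[Proof of Theorem \ref{bounded}]
Choose $R_k\ge k$ so large that $\|\nabla c_{0,k}\|_\infty\le\|\nabla c_0\|_\infty+1$.
This is possible because $J_k*c_0$ is bounded. For large $k$ we also have
$\rho_{0,k}+\delta_k\le\|\rho_0\|_\infty+1$. Let $(\rho,c)$ solve
\eqref{r1}--\eqref{r3}, and put
\[
A=\max_{\T_k\times[0,k]}\rho,\qquad G=\max_{\T_k\times[0,k]}|\nabla v|.
\]
It suffices to bound $A$ independently of $k$, and we may assume that
$A\ge2(\|\rho_0\|_\infty+1)$.

\emph{Step 1: the drift.} The inequality $p>1$ is equivalent to $1-\frac mn<\kappa$, so
we can fix $\gamma>n$ with $1-\frac m\gamma<\kappa$. The heat kernel $K_t$ of $\T_k$ is
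the periodized Gaussian. Since $L_k\ge1$, it satisfies $\|\nabla K_t\|_1\le Ct^{-1/2}$
and $\|\nabla K_t\|_\infty\le Ct^{-1/2}(1+t^{-n/2})$. Hence
$\|\nabla K_t\|_{\gamma'}\le Ct^{-1/2}(1+t^{-n/(2\gamma)})$, which is integrable
against $e^{-t}$ on $(0,\infty)$. Duhamel's formula for \eqref{r2}, together with
\eqref{E}, gives
\begin{equation}\label{G}
G\le\|\nabla c_{0,k}\|_\infty+C\sup_t\|\rho(t)\|_\gamma\le CA^{1-m/\gamma}.
\end{equation}

\emph{Step 2: the level sets.} For $A/2\le h<A$ let $w=(\rho-h)_+$ and
$\mu(h)=\sup_t|\{\rho(\cdot,t)>h\}|$. The $C^1$ function $t\mapsto\|w(t)\|_2^2$
vanishes at $t=0$ and has a positive maximum at some $t_h\in(0,k]$. Its derivative at
$t_h$ is non-negative. Testing \eqref{r1} with $w$ at that time, we find
\[
m(A/2)^{m-1}\|\nabla w\|_2^2\le\int\rho\nabla v\cdot\nabla w\,dx
\le AG\,\mu(h)^{1/2}\|\nabla w\|_2.
\]
Also $\|w\|_2\le A\mu(h)^{1/2}$. With $H=A^{2-m}G+A$, H\"older's inequality and Lemma
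\ref{torus} yield
\[
\sup_t\|w(t)\|_2^2=\|w(t_h)\|_2^2\le\mu(h)^{2/n}\|w(t_h)\|_{2^*}^2\le CH^2\mu(h)^{1+2/n}.
\]
By Chebyshev's inequality,
\begin{equation}\label{levels}
(A-h)^2\,\mu\Big(\frac{A+h}2\Big)\le CH^2\mu(h)^{1+2/n}.
\end{equation}

\emph{Step 3: conclusion.} Let
\[
\lambda=\inf_{A/2\le h<A}\frac{\mu(h)}{(A-h)^n}.
\]
Since $\rho$ is Lipschitz in $x$ and attains the value $A$, we have $\lambda>0$; no
uniformity in $k$ is needed here. Insert
$\mu(\frac{A+h}2)\ge2^{-n}\lambda(A-h)^n$ into \eqref{levels}, divide by
$(A-h)^{n+2}$ and take the infimum over $h$. The result is
$\lambda\le CH^2\lambda^{1+2/n}$, that is, $1\le CH\lambda^{1/n}$. On the other hand,
\eqref{E} gives $\lambda\le(2/A)^n\mu(A/2)\le CA^{-n-m}$. Using \eqref{G}, we arrive at
\[
1\le C\big(A^{-\kappa}G+A^{-m/n}\big)\le C\big(A^{1-m/\gamma-\kappa}+A^{-m/n}\big).
\]
Both exponents are negative, so $A\le C$. This bound passes to the limit $k\to\infty$.
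\end{proof}

\end{document}
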